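\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

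\begin{document}

\title{Frobenius type positivity of pluricanonical direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun proved that the Hodge bundles of a semistable morphism are $F^1GG$-semipositive: modulo $p$, their Frobenius pullbacks become globally generated after a twist independent of $p$. We prove this for all twisted log pluricanonical direct images of a locally stable family over a smooth projective base. For an arbitrary surjective morphism it holds over the locally stable locus. No minimal model, bigness or relative generation is assumed. In the pluricanonical case, $F^1GG$-ampleness turns out to be equivalent to ampleness.

We also treat admissible variations of mixed Hodge structure, and we disprove two natural strengthenings. The first Frobenius pullback cannot be replaced by a higher one. A Nakano positive bundle need not be even weakly $F^1GG$-semipositive, which answers a question of Sun.
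\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:X\to Y$ be a surjective morphism of complex smooth projective varieties. Following the work of Griffiths and Fujita on $f_*\omega_{X/Y}$, Kawamata \cite{Kaw} showed that $f_*\omega_{X/Y}^{\otimes m}$ is nef when $Y$ is a curve, and Viehweg \cite{Vie} showed that it is always weakly positive. Nefness over a base of any dimension was obtained by Fujino for weakly semistable morphisms whose generic fiber has a good minimal model \cite{Fu2}, and for stable families and sufficiently divisible $m$ \cite{Fu3}; see also Kov\'acs--Patakfalvi \cite{KP}. On the metric side, Berndtsson \cite{Ber} proved Nakano semipositivity of adjoint direct images under smooth morphisms. Fujino and Takayama \cite{FT} recently proved their metric nefness under weakly semistable morphisms.

Sun \cite{Sun} introduced finer notions by reduction modulo $p$. Let $\cE$ be a coherent sheaf on $Y$, let $\cO_Y(1)$ be very ample, and let $U\subset Y$ be open. Write $\cE_s$ for a reduction of $\cE$ to characteristic $p$, and $F$ for the absolute Frobenius.
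\begin{enumerate}
\item $\cE$ is \emph{weakly $F^tGG$-semipositive on $U$} if there is an integer $a$ such that $(F^{t*}\cE_s)(a)$ is generated on $U_s$ by global sections for almost all $s$. We omit ``on $U$'' if this holds for some dense $U$, and we say \emph{$F^tGG$-semipositive} if it holds for $U=Y$.
\item $\cE$ is \emph{$F^tGG$-ample} if, for each integer $a$, the sheaf $(F^{t*}\cE_s)(a)$ is globally generated for almost all $s$.
\end{enumerate}
An ample bundle can fail all of these conditions \cite[Example 3.16]{Sun}. The main theorem of \cite{Sun} says that, for semistable $f$, the bundles $R^if_*\omega_{X/Y}$ are $F^1GG$-semipositive and $f_*(\omega_{X/Y}\otimes\cL)$ is $F^1GG$-ample for ample $\cL$. For general $f$ and semiample $\cL$, Sun deduces weak $F^1GG$-semipositivity of the double dual of $f_*(\omega_{X/Y}\otimes\cL)$. Fang and Sun \cite{FS} have since studied these notions for tangent bundles. We know of no earlier result of this kind for pluricanonical direct images.

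\subsection*{Main results}
Recall that a family of pairs is locally stable, roughly, if it is flat with semi-log-canonical (slc) fibers; see the Notation below.

\begin{theorem}\label{main}
Let $Y$ be a complex smooth projective variety, $X$ a projective demi-normal scheme of pure dimension, and $f:X\to Y$ a morphism such that every irreducible component of $X$ dominates $Y$. Let $\Delta$ be an effective $\QQ$-divisor on $X$, and $U\subset Y$ a nonempty open set over which $f:(X,\Delta)\to Y$ is locally stable. Let $P$ be an integral Weil divisor with
$$P\sim_{\QQ}m(K_{X/Y}+\Delta)+L,$$
where $m\geq1$ is rational and $L$ is a semiample $\QQ$-divisor. Put $\cE=R^if_*\cO_X(P)$, where $i=0$ or $m=1$.
\begin{enumerate}
\item $\cE$ is weakly $F^1GG$-semipositive on $U$. In particular, it is $F^1GG$-semipositive if $U=Y$.
\item If $U=Y$ and $L$ is ample, then $\cE$ is $F^1GG$-ample.
\item If $U=Y$ and $m>1$, then the vector bundle $\cE$ is $F^1GG$-ample if and only if it is ample.
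\end{enumerate}
\end{theorem}

Such a set $U$ exists whenever $(X,\Delta)$ is slc. The theorem applies with $U=Y$ to $f_*\omega_{X/Y}^{[m]}$ for every family of stable varieties over $Y$ and every integer $m\geq1$, even if the generic fiber is not normal. For smooth $X$ it gives the following.

\begin{corollary}\label{main-cor}
Let $f:X\to Y$ be a surjective morphism of complex smooth projective varieties, and $\cL$ a semiample line bundle on $X$. For all integers $m\geq1$ and $i\geq0$, the sheaves
$$f_*(\omega_{X/Y}^{\otimes m}\otimes\cL)\quad\text{and}\quad R^if_*(\omega_{X/Y}\otimes\cL)$$
are weakly $F^1GG$-semipositive. They are $F^1GG$-semipositive if $f$ is flat with slc fibers, and $F^1GG$-ample if moreover $\cL$ is ample.
\end{corollary}

Semistable morphisms are flat with slc fibers, so this contains \cite[Theorem 1.1]{Sun}. It also removes the double dual from \cite[Corollary 1.2]{Sun}. The Hodge theoretic input is the next theorem, in which the variation need not come from geometry. Nefness in this setting is due to Fujino and Fujisawa \cite{FF}.

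\begin{theorem}\label{VMHS}
Let $\Sigma$ be a simple normal crossings divisor on a complex smooth projective variety $Y$. Let $\mathcal V$ be the canonical extension of an admissible graded polarizable variation of real mixed Hodge structure on $Y\setminus\Sigma$ with unipotent local monodromies. If $\Fil^{b+1}\mathcal V=0$, then $\Fil^b\mathcal V$ is $F^1GG$-semipositive.
\end{theorem}

\subsection*{Sharpness}
Some condition on the fibers is needed for positivity on all of $Y$. For the double cover of a Kummer surface branched along its sixteen $(-2)$-curves, $f_*\omega_{X/Y}$ has a summand of degree $-1$ on each of these curves. One might still hope to prove Theorem \ref{main} for all $t$, or to explain it by a general statement about curvature, as in \cite[Question 1.9(2)]{Sun}. Both hopes fail.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item There is an abelian scheme $f:X\to Y$ of relative dimension $4$ over a smooth projective surface such that $R^3f_*\omega_{X/Y}$ is not $F^tGG$-semipositive for any $t\geq2$.
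\item There is a Nakano positive bundle of rank $3$ on a smooth projective surface that is not weakly $F^tGG$-semipositive for any $t\geq1$. In particular, it is not $F^tGG$-ample.
\end{enumerate}
\end{theorem}

We do not settle the following.

\begin{question}
Does Theorem \ref{main} hold for locally stable families over a singular projective base?
\end{question}

\subsection*{The method}
Like Kawamata and Viehweg, we take a root of a pluricanonical section and then let an estimate improve itself. Their argument allows an error of a small multiple of an ample divisor, and Frobenius would multiply that error by $p$. We therefore take a single root, of the universal section. This yields homomorphisms
$$\Sym^j\cE_s\longrightarrow(F^*\cE_s)(a),\qquad j=(1-1/m)p+O(1),$$
which are jointly surjective on $U_s$. The self-improvement then takes place in characteristic $p$. To construct these maps we descend from an alteration. The sections obtained by trace vanish to bounded order, and we remove this vanishing by differentiation. The proof of Theorem \ref{VMHS} follows Arapura's and Langer's use of the inverse Cartier transform and boundedness \cite{Ara,La2}, with bounds uniform in $p$.

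\subsection*{Organization of the paper}
Section \ref{S2} contains two criteria for global generation of Frobenius pullbacks. Section \ref{S3} proves Theorem \ref{VMHS} and describes geometric Hodge bundles by valuations. Theorem \ref{main} is proved in Section \ref{S4}, and Theorem \ref{sharp} in Section \ref{S5}.

\subsection*{Notation}
We spread out any finite collection of complex data over a smooth $\mathbb Z$-algebra of finite type, and shrink its spectrum freely. The letter $s$ denotes a geometric point over a closed point, and $p$ its characteristic. ``Almost all $s$'' means all $s$ over a dense open set, so $p$ may be assumed large. A \emph{constant} is independent of $s$. We often drop $s$ from the notation for divisors and morphisms. An \emph{alteration} is a projective, surjective, generically finite morphism. We write snc for simple normal crossings.

Demi-normal means reduced, $S_2$ and nodal in codimension one. Divisors on such a scheme are required to contain no component of the double locus. A morphism $f:(X,\Delta)\to Y$ to a smooth variety is \emph{locally stable} if it is flat, $K_{X/Y}+\Delta$ is $\QQ$-Cartier, $\Delta$ contains no generic point and no codimension one singular point of a fiber, and all fibers $(X_y,\Delta_y)$ are slc. We use three facts from \cite[Chapter 4, especially 4.7 and 4.55]{Kol}. Local stability is preserved by base change to smooth varieties. It implies that $(X,\Delta+f^*D)$ is slc for every snc divisor $D$, locally on $Y$. For proper $f$ with $K_{X/Y}+\Delta$ $\QQ$-Cartier, it is an open condition on $Y$.

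\section{Global generation of Frobenius pullbacks}\label{S2}

This section provides the two tools that produce sections in characteristic $p$.

\subsection{From symmetric powers to global sections}
Here $Y$ is a smooth projective variety of dimension $n$ over an algebraically closed field of characteristic $p$, with a very ample bundle $\cO_Y(1)$ and open subsets $U\subset Y_0$. A bundle on $Y_0$ is called generated on $U$ if its sections over $Y_0$ generate it there. The first lemma is a well-known use of the Frobenius trace; compare \cite{Ke} and \cite[Proposition 2.3]{FS}.

\begin{lemma}\label{trace}
Let $\cG$ be a vector bundle on $Y_0$ such that $(F^{e*}\cG)(b)$ is generated on $U$. Let $l$ be an integer such that $H^i(Y,\omega_Y(j))=0$ for all $i>0$ and $j\geq lp^e-b$. Then $\omega_Y\otimes\cG(l+n)$ is generated on $U$.
\end{lemma}

\begin{proof}
The sheaf $\mathcal Q=F^e_*\big(\omega_Y((l+n)p^e-b)\big)$ is $0$-regular, hence globally generated. The sections of $(F^{e*}\cG)(b)$, followed by the trace, give maps
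$$\mathcal Q|_{Y_0}\to F^e_*\omega_Y\otimes\cG(l+n)\to\omega_Y\otimes\cG(l+n)$$
which are jointly surjective on $U$.
\end{proof}

\begin{lemma}\label{bootstrap}
Let $\cE$ be a vector bundle on $Y_0$, and let $a\geq0$ and $0\leq k<p$ be integers. Suppose that the homomorphisms $\Sym^j\cE\to(F^*\cE)(a)$ with $0\leq j\leq k$ are jointly surjective on $U$. Then $\omega_Y\otimes(F^*\cE)(a+l+n)$ is generated on $U$ for every integer $l>ak/(p-k)$.
\end{lemma}

\begin{proof}
Choose $b_0\geq0$ with $\cE(b_0)$ generated on $U$, and put $b_{e+1}=kb_e+ap^e$. If $(F^{e*}\cE)(b_e)$ is generated on $U$, then so is $(F^{e*}\Sym^j\cE)(kb_e)$ for $j\leq k$. Pulling back the given maps by $F^e$, we see that $(F^{(e+1)*}\cE)(b_{e+1})$ is generated on $U$. Thus these statements hold for all $e$.

Since $b_e/p^e\to a/(p-k)$, we have $lp^e-kb_e\to\infty$. By Serre vanishing and Lemma \ref{trace}, $\omega_Y\otimes(\Sym^j\cE)(l+n)$ is generated on $U$ for $j\leq k$. Apply the given maps once more.
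\end{proof}

\subsection{Descent along alterations}
We return to complex varieties. The next result extends the descent along finite morphisms in \cite[Lemma 3.19]{Sun}, for vector bundles, and allows a fractional twist.

\begin{proposition}\label{descent}
Let $\pi:T'\to T$ be an alteration of smooth projective varieties, with function fields $K\subset K'$ and ramification divisor $K_{T'/T}$. Let $\cE$ be a torsion free sheaf on an open set $T_0\subset T$, and $\cE'$ a torsion free sheaf on $T'$ with generic fiber $\cE\otimes K'$. Let $D$ be a divisor on $T$ and $c\in\QQ$, with $c\pi^*D$ integral. Let $U'\subset\pi^{-1}(T_0)$ be open. Assume:
\begin{enumerate}
\item[(a)] $\cE'(c\pi^*D)$ is weakly $F^1GG$-semipositive on $U'$;
\item[(b)] $\Tr_{K'/K}$ maps $\pi_*(\cE'(K_{T'/T}))|_{T_0}$ into $\cE$;
\item[(c)] $\cE$ is locally free at the points of $\pi(U')$, and $\pi^*\cE\subset\cE'$ on $U'$.
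\end{enumerate}
Then there is an ample divisor $H$ on $T$ such that, for almost all $s$, the sections of $(F^*\cE_s)(\lceil cp\rceil D+H)$ over $T_{0,s}$ generate it at every point of $\pi(U'_s)$.
\end{proposition}

\begin{proof}
\textbf{Step 1}. Condition (b) also holds for $F^*\cE'_s$ and $F^*\cE_s$.

For almost all $s$, the sheaves remain torsion free, $\pi$ is separable and (b) holds. The Cartier operator $C$ gives an isomorphism
$$F_*(\omega_{T_s}\otimes F^*\cE_s)\cong\mathcal Hom(F_*\cO_{T_s},\omega_{T_s}\otimes\cE_s).$$
So a rational section $\psi$ of $\omega_{T_s}\otimes F^*\cE_s$ is regular on an affine set $W\subset T_{0,s}$ if and only if $C(g\psi)$ is regular for all $g\in\cO(W)$. Let $\phi$ be a section of $\omega_{T'_s}\otimes F^*\cE'_s$ over $\pi^{-1}W$. The Cartier operator commutes with separable traces. Hence $C(g\Tr\phi)=\Tr C(g\phi)$, which is regular by (b).

\smallskip
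\textbf{Step 2}. We find sections whose determinant vanishes to bounded order.

Put $D_p=\lceil cp\rceil D$. The divisors $\pi^*D_p-cp\pi^*D$ form a finite set. By (a), there is thus an effective divisor $H'$ on $T'$ such that $(F^*\cE'_s)(\pi^*D_p+H')$ is globally generated on $U'_s$ for almost all $s$. Let $(\epsilon_j)$ be a basis of $K'/K$ and $(\epsilon_j^*)$ its dual basis for the trace. Choose effective divisors $H_1$ on $T$ and $B$ on $T'$ with
$$\pi^*H_1+\dv\epsilon_j\geq H',\qquad B+\dv\epsilon_j^*\geq\pi^*H_1\qquad\text{for all }j.$$
Put $\cN=\cO_{T_s}(D_p+H_1)$ and $\cF=F^*\cE_s\otimes\cN$.

If $\phi$ is a global section of $(F^*\cE'_s)(\pi^*D_p+H')$, then $\Tr(\epsilon_j\phi)\in H^0(T_{0,s},\cF)$ by Step 1. We have $\phi=\sum\epsilon_j^*\Tr(\epsilon_j\phi)$. Together with (c), this shows that the subsheaf of $\pi^*\cF$ generated by $H^0(T_{0,s},\cF)$ contains $(\pi^*\cF)(-B)$ on $U'_s$.

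Let $r=\rank\cE$, and let $l$ be a constant bounding $r$ times the multiplicity of $B_s$ at every point. Take a closed point $v'\in U'_s$ and put $v=\pi(v')$. Taking maximal minors, we find $\phi_1,\dots,\phi_r\in H^0(T_{0,s},\cF)$ such that $\pi^*(\phi_1\wedge\dots\wedge\phi_r)$ has order at most $l$ at $v'$. Pullback cannot lower the order, so
\begin{equation}\label{order}
\ord_v(\phi_1\wedge\dots\wedge\phi_r)\leq l.
\end{equation}

\smallskip
\textbf{Step 3}. We differentiate.

The sheaf $\mathcal D$ of differential operators $\cN\to\cN$ of order at most $l$ is an iterated extension of the bundles $(\Sym^j\Omega^1_{T_s})^*$, $0\leq j\leq l$. Its Castelnuovo--Mumford regularity is therefore bounded independently of $\cN$ and $s$. Choose a divisor $H_2$ on $T$ such that $H=H_1+H_2$ is ample and $\cO(H_2)\otimes\mathcal D$ is globally generated for almost all $s$.

Its sections are operators $\delta:\cN\to\cN(H_2)$. For $p>l$ they are linear over $p$-th powers. They therefore induce operators $\cF\to\cF(H_2)$, which act coordinatewise in any frame pulled back from $\cE_s$ by Frobenius. Fix such a frame near $v$.

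Suppose that a nonzero linear form $\ell$ kills all the values $(\delta\phi_i)(v)$. Extend $\ell$ with constant coefficients in the frame. Then each $\ell(\phi_i)$ has zero $l$-jet at $v$, which contradicts (\ref{order}). So the sections $\delta\phi_i$ generate $\cF(H_2)$ at $v$.
\end{proof}

\section{Variations of mixed Hodge structure}\label{S3}

We first prove Theorem \ref{VMHS}, and then put its geometric case in the form needed later.

\subsection{The inverse Cartier transform}
Let $(Y,\Sigma)$ be an snc pair in characteristic $p$, with a lifting modulo $p^2$. The inverse Cartier transform $C^{-1}$ of Ogus--Vologodsky \cite{OV} and Schepler \cite{Sch} sends nilpotent logarithmic Higgs bundles of rank less than $p$ to bundles with an integrable logarithmic connection. We use the following properties.
\begin{enumerate}
\item It is exact, and it sends a bundle $\cG$ with zero Higgs field to $F^*\cG$.
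\item It commutes with restriction to a lifted smooth curve transverse to $\Sigma$ \cite[Section 5]{La2}.
\item On a projective pair, it sends slope semistable Higgs bundles to slope semistable connections (\cite[Corollary 5.10]{La1}; see also \cite[Section 2]{Ara}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{VMHS}]
Let $(\cG,\theta)=\gr_{\Fil}(\mathcal V,\nabla)$. Fix a flag $Y=Y_n\supset\dots\supset Y_1$ of general hyperplane sections. By admissibility \cite{Kas}, $(\cG,\theta)$ is an iterated extension of the logarithmic Higgs bundles of polarizable pure variations. Consequently its rational Chern classes vanish, and its restriction to the curve $Y_1$ is semistable by Simpson's theorem; see \cite[Section 1]{Ara}. Semistability persists for almost all $s$. The reductions of all our data lift modulo $p^2$.

Let $\cM=C^{-1}(\cG_s,\theta_s)$. As $(\Fil^b\mathcal V,0)$ is a Higgs quotient of $(\cG,\theta)$, there is a surjection $\cM\to F^*(\Fil^b\mathcal V)_s$. It suffices to bound the regularity of $\cM$ by a constant.

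The bundle $\cM$ has a filtration with graded bundle $F^*\cG_s$. Its Hilbert polynomial on each $Y_i$ is therefore that of a trivial bundle. On $Y_1$ it carries a semistable logarithmic connection. Consecutive Harder--Narasimhan slopes of $\cM|_{Y_1}$ differ by at most $\deg\Omega^1_{Y_1}(\log\Sigma)$, since otherwise the connection would preserve a destabilizing subbundle. As the degree is zero, all these slopes are bounded.

Thus $\cM|_{Y_1}$ has bounded regularity. Also, $h^0(Y_1,\cM(j))$ is bounded by a function of $j$ that is independent of $s$ and vanishes for $j\ll0$. The inequality
$$h^0(Y_i,\cM(j))\leq\sum_{j'\leq j}h^0(Y_{i-1},\cM(j'))$$
gives such a function on every $Y_i$.

We finish by Mumford's argument \cite[Lecture 14]{Mum}. Suppose that $\cM|_{Y_{i-1}}$ is $q$-regular. Then $H^k(Y_i,\cM(j))=0$ for $k\geq2$ and $j\geq q-k$, and $h^1(Y_i,\cM(j))$ decreases strictly for $j\geq q$ until it reaches zero. Its value at $j=q$ is $h^0(Y_i,\cM(q))-\chi(Y_i,\cM(q))$, which is bounded. Induction on $i$ completes the proof.
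\end{proof}

\subsection{Bundles of logarithmic forms}\label{forms}
Let $T$ be a smooth quasi-projective variety and $T^\circ$ a dense open subset. Let $g:Z^\circ\to T^\circ$ be the complement of a relative snc divisor in a smooth projective family of relative dimension $d$. Then $R^dg_*\QQ$ is an admissible graded polarizable variation. Its last Hodge bundle $\Fil^d$ consists of the relative $d$-forms with logarithmic poles. Suppose that a finite cyclic group acts on $Z^\circ$ over $T^\circ$. A \emph{Hodge eigenbundle} $\cH^\circ$ is an eigenbundle in $\Fil^d$ of an invariant admissible subvariation.

Call an alteration $\pi:T'\to T$ \emph{good} if the following hold: $T'$ is smooth; $\pi$ is \'etale and Galois over $T^\circ$, and its group $G$ acts on $T'$; the complement of $\pi^{-1}T^\circ$ is an snc divisor with unipotent local monodromies. If $T$ is not projective, we take restrictions of good alterations of a compactification. Good alterations exist by the monodromy theorem and equivariant resolution. After shrinking $T^\circ$, they dominate any given alteration. Write $\cH'$ for the canonical extension of $\pi^*\cH^\circ$. For projective $T$ it is $F^1GG$-semipositive by Theorem \ref{VMHS}.

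For a divisorial valuation $w$ and a rational top form $\beta$, put $\lambda_w(\beta)=\ord_w\beta+1$. Extend this homogeneously to positive multiples of $w$. By the Hurwitz formula, $\lambda_w$ is then unchanged by finite field extensions. If $w$ is a valuation on a component of $Z^\circ$ with a center on $T$, and $\alpha$ is a relative $d$-form, put
$$\lambda^T_w(\alpha)=\lambda_w(\alpha\wedge\Omega),$$
where $\Omega$ generates $\omega_T$ at that center. Thus $\lambda_w^T=\lambda_w^{T'}+w(K_{T'/T})$. Call $w$ \emph{vertical} if its center on $T$ is a proper subvariety, and \emph{horizontal} if it is $T$. Let $\cH^+(T)$ be the module of rational sections $\alpha$ of $\cH^\circ$ with $\lambda_w^T(\alpha)>0$ for all vertical $w$.

\begin{lemma}\label{valuative}
\begin{enumerate}
\item A rational section $\alpha$ of $\cH'$ is regular at a point $v'\in T'$ if and only if $\lambda^{T'}_w(\alpha)>0$ for every vertical $w$ whose center contains $v'$.
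\item Suppose that $T$ is affine with trivial canonical bundle. Let $T_1=\dv x$ be a smooth prime divisor meeting $T^\circ$, and define $\cH^+(T_1)$ by restricting the family. Then every element of $\cH^+(T_1)$ is the restriction of an element of $\cH^+(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend the compactified family to a projective morphism $g':(Z',B)\to T'$. Here $Z'$ is smooth, and the horizontal boundary $B$ together with the inverse image of the boundary of $T'$ has snc support. All strata of $B$ dominate $T'$. By \cite[Theorem 3.1]{Fu1} (see also \cite[Section 7]{FF}), the canonical extension of $\Fil^d$ of $R^dg_*\QQ$ is $g'_*\omega_{Z'/T'}(B)$. The subsheaf $\cH'$ is saturated in it.

If $\alpha$ is regular, then $\lambda_w^{T'}(\alpha)$ is at least the log discrepancy of $w$ for $(Z',B)$, which is positive for vertical $w$. For the converse, let $w$ run over the vertical prime divisors of $Z'$.

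(2) Choose a good alteration such that the strict transform $T_1'$ of $T_1$ is smooth and has snc with the boundary. Then $\cH'|_{T'_1}$ is the canonical extension for the restricted family. We have $R^1\pi_*(\omega_{T'}\otimes\cH')=0$. For the last Hodge bundle of a pure variation this follows from Saito's torsion freeness theorem \cite{Sai}. Our case follows by using the weight filtration and passing to a direct summand. Hence the residue map
$$H^0(T',\omega_{T'}(T_1')\otimes\cH')\to H^0(T_1',\omega_{T_1'}\otimes\cH')$$
is surjective. By (1), an element of $\cH^+(T_1)$ gives a $G$-invariant element on the right. Lift it to an element $\beta$, which we make $G$-invariant by averaging. Then $x\beta$ is an invariant section of $\omega_{T'}\otimes\cH'$. By (1) again, it gives the required element of $\cH^+(T)$.
\end{proof}

\section{Positivity of direct images}\label{S4}

We keep the notation of Theorem \ref{main}, and put $c=1-1/m\in[0,1)$ and $d=\dim X-\dim Y$. In the first two subsections we assume that
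\begin{equation}\label{standing}
i=0,\quad L=0,\quad\text{every component of the double locus of $X$ dominates $Y$.}
\end{equation}
We may also assume $\cE\neq0$. Fix a sufficiently divisible $N$ and an isomorphism
$$\iota:\cO_X(NP)\cong\cO_X(Nm(K_{X/Y}+\Delta))$$
of sheaves that are invertible over $U$.

\subsection{The root of the universal section}\label{root}
Let $W\subset Y$ be affine and open, and let $e_0,\dots,e_q$ generate $\cE|_W$. The associated \emph{chart} is $\rho:T=W\times\mathbb A^q\to Y$, with the section
$$\sigma_0=e_0+z_1e_1+\dots+z_qe_q$$
of $\rho^*\cE$. Put $K=\CC(T)$ and $X_T=X\times_YT$. Call a component of $X_T$ \emph{active} if $\sigma_0$ is not identically zero on it. All elements of $\cE\otimes K$ vanish on the other components.

Let $w$ be a divisorial valuation on an active component. We assume that it is centered over $U$ or is given by a prime divisor of the normalization. Write $A(w)$ for its log discrepancy with respect to $(X_T,\Delta_T)$, the conductor having coefficient $1$. For a rational section $u$ of $\cO(P)$, put $w_P(u)=w(u^N)/N$, computed in a local frame of $\cO(NP)$. Put $b(w)=\min_jw_P(e_j)\geq0$.

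\begin{lemma}\label{bertini}
Suppose that $W\subset U$, and that $x\in\cO(W)$ is a unit or defines an snc divisor. Then
\begin{equation}\label{key}
0\leq w_P(\sigma_0)\leq b(w)+A(w)-w(x).
\end{equation}
\end{lemma}

\begin{proof}
Over $W$, take a log resolution $\widetilde X$ of the relevant component of the slc pair $(X,\Delta+f^*\dv x)$ on which $(e_0:\dots:e_q)$ is a morphism. The crepant boundary has coefficients at most $1$. Locally on $\widetilde X\times\mathbb A^q$ we have $\sigma_0=he_j$, where $w_P(e_j)=b(w)$ and $h$ defines the incidence divisor. This divisor is smooth over $\widetilde X$. Adding it to the boundary therefore leaves all log discrepancies nonnegative. This says that $w(h)\leq A(w)-w(x)$.
\end{proof}

Let $\sigma$ be any nonzero $K$-multiple of $\sigma_0$. Let $X^\circ$ be a sufficiently small dense open subset of the union of the active components. There $\iota(\sigma^N)$ is a nowhere vanishing relative $Nm$-canonical form. Its $Nm$-th roots define an \'etale cyclic cover $Z^\circ\to X^\circ$, with a tautological relative $d$-form $\xi$. Over a small $T^\circ$, the family $Z^\circ$ is as in Subsection \ref{forms}. Put
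$$\eta(u)=(u/\sigma)\,\xi.$$
By the definition of log discrepancy, $\lambda_w^T(\xi)=A(w)+w_P(\sigma)/m$. Therefore
\begin{equation}\label{mu}
\mu_w(u):=\lambda^T_w(\eta(u))+c\,w(\sigma/\sigma_0)=w_P(u)-c\,w_P(\sigma_0)+A(w).
\end{equation}
In the situation of Lemma \ref{bertini}, if $w_P(u)\geq b(w)$, this gives
\begin{equation}\label{lower}
\mu_w(u)\geq w(x)+(1-c)\big(b(w)+A(w)-w(x)\big)\geq w(x).
\end{equation}

\begin{lemma}\label{eigen}
\begin{enumerate}
\item After shrinking $T^\circ$, the map $\eta$ identifies $\rho^*\cE|_{T^\circ}$ with a Hodge eigenbundle $\cH^\circ$.
\item Let $u\in\cE\otimes K$, and let $V\subset T$ be open. If $\mu_w(u)>0$ for all vertical prime divisors $w$ on the active components over $V$, then $u$ is a section of $\rho^*\cE$ on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We work on the generic fiber $X_K$, so all valuations are horizontal. The rational $d$-forms on $Z^\circ_K$ with the same character as $\xi$ are the $\eta(u)$, where $u$ is a rational section of $\cO(P)$ vanishing on the inactive components. We claim that $u\in\cE\otimes K$ if and only if $\eta(u)$ is a logarithmic form satisfying the following two conditions.
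\begin{enumerate}
\item[(i)] Its residue vanishes above every prime divisor $w$ of the normalization of $X_K$ with $b(w)+A(w)>0$.
\item[(ii)] Above each node of $X_K$ at which $\sigma\neq0$, its residues on the two branches have sum zero.
\end{enumerate}
Here a node is a generic point of the double locus. At a node as in (ii), the cover extends to an \'etale cover whose dualizing sheaf is generated by $\xi$. So (ii) says that $u/\sigma$ has the same value on both branches.

If $u\in\cE\otimes K$, then (\ref{lower}) with $x=1$ shows that $\eta(u)$ is logarithmic and satisfies (i). Condition (ii) is clear.

Conversely, let $\eta(u)$ be logarithmic and satisfy (i) and (ii). Let $w$ be a prime divisor of the normalization, so that $0\leq A(w)\leq1$. If $b(w)=A(w)=0$, then (\ref{mu}) gives $w_P(u)\geq0$. Otherwise (i) gives $w_P(u)>-A(w)\geq-1$. As $w_P(u)$ is an integer, $u$ is regular on the normalization. At a node where $\sigma$ vanishes, all the $e_j$ vanish. There $b(w)>0=A(w)$ on each active branch, so $u$ vanishes at the node on both branches and descends. At the other nodes it descends by (ii). Since $\cO(P)$ is $S_2$, the claim follows.

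Only the finitely many divisors outside $X^\circ$ impose conditions. After shrinking $T^\circ$, the residue along each of them is a morphism of admissible variations
$$R^dg_*\QQ\to R^{d-1}g_{1*}\QQ(-1),$$
where $g_1$ is a family of dense open subsets of the divisor. On $\Fil^d$ it is the Poincar\'e residue. The sums in (ii) are likewise morphisms of variations. The common kernel is an invariant admissible subvariation \cite{Kas}. By the claim, $\eta(\cE\otimes K)$ is the generic fiber of an eigenbundle in its $\Fil^d$.

(2) By (\ref{mu}), $w_P(u)>-A(w)\geq-1$ for each such $w$. Hence $u$ is regular along the vertical prime divisors. These avoid the nodes by (\ref{standing}). So $u$ is a section of $\cO(P)$ over $V$, and flat base change applies.
\end{proof}

\subsection{Maps from symmetric powers}
We need to know that $\cE$ is locally free on $U$. For weakly semistable morphisms with a relative good minimal model this is proved in \cite{Fu2}. As there, we cut the base down to a curve.

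\begin{lemma}\label{free}
The sheaf $\cE$ is locally free on $U$.
\end{lemma}

\begin{proof}
Let $y\in U$ be a closed point and $n=\dim Y\geq1$. Take a chart with $y\in W\subset U$, and take $\sigma=\sigma_0$. Choose general coordinates $x_1,\dots,x_n$ at $y$. After shrinking $W$, the sets $W_k=\{x_1=\dots=x_k=0\}$, $0\leq k<n$, are smooth and irreducible with trivial canonical bundle, and $T_k=W_k\times\mathbb A^q$ meets $T^\circ$. Let $\cE_k$ be the module of sections of $\cE|_{W_k}$ modulo torsion. It has the same rank as $\cE$.

Identify $u$ with $\eta(u)$. By Lemma \ref{eigen}(2) and repeated use of Lemma \ref{valuative}(2),
\begin{equation}\label{slice}
\cH^+(T_k)\subset\cE_k\otimes\cO(T_k).
\end{equation}
Let $k\leq n-2$ and $x=x_{k+1}$, and let $u$ lie in the kernel of $\cE_k\to\cE_{k+1}$. Formulas (\ref{key}) and (\ref{mu}) hold for the locally stable family over $W_k$, with the restricted sections $e_j$. On this family $u$ vanishes at all generic points of the reduced divisor $f^{-1}(W_{k+1})$. So $w_P(u)\geq w(x)$ for every $w$. Also $w_P(u)\geq b(w)$, and hence $w_P(u)\geq(1-c)w(x)+c\,b(w)$. By (\ref{key}),
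$$\mu_w(u/x)\geq c\,b(w)-c\,w(x)-c\,w_P(\sigma_0)+A(w)\geq(1-c)A(w).$$
A vertical $w$ is centered, locally, over a smooth divisor of $T_k$. Local stability thus gives $A(w)>0$. Therefore $u/x\in\cH^+(T_k)$, and $u\in x\cE_k$ by (\ref{slice}).

It follows that $\cE_{k+1}=\cE_k/x\cE_k$ for each $k$. Hence the restriction of $\cE$ to the curve $W_{n-1}$ is torsion free of rank $\rank\cE$. So the fiber of $\cE$ at $y$ has dimension $\rank\cE$.
\end{proof}

\begin{proposition}\label{symmetric}
Let $Y_0\supset U$ be the locus where $\cE$ is locally free. There is a constant $a\geq0$ such that, for almost all $s$, the homomorphisms
$$\Sym^j\cE_s\to(F^*\cE_s)(a)\quad\text{on }Y_{0,s},\qquad cp\leq j\leq cp+a,$$
are jointly surjective on $U_s$.
\end{proposition}

\begin{proof}
Let $\rho:T_0\to Y_0$ be the bundle of lines in $\cE$, and let $T$ now be a smooth projective compactification of $T_0$. Then $T_0$ is covered by charts, on each of which $\sigma_0$ generates $\cO(-1)\subset\rho^*\cE$. Choose a rational section $\sigma$ of $\cO(-1)$, and a divisor $D$ on $T$ with $D|_{T_0}=-\dv\sigma$. Apply Subsection \ref{root} to $\sigma$. On every chart,
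$$\mu_w(u)=\lambda_w^T(\eta(u))-c\,w(D).$$

Fix a point $y\in U$, not necessarily closed, and let $v$ be the generic point of $\rho^{-1}(y)$. Choose a good alteration $\pi:T'\to T$ with $c\pi^*D$ integral. If $y$ is not the generic point of $Y$, we also arrange that some extension of $\ord_v$ is given by a prime divisor $\Gamma\subset T'$. Put
$$\cE'=\eta^{-1}(\cH')(-c\pi^*D).$$
By Lemma \ref{valuative}(1), a rational section $u$ of $\cE'$ is regular at a point over $T_0$ if and only if
\begin{equation}\label{criterion}
\mu_w(u)>w(K_{T'/T})
\end{equation}
for all vertical $w$ whose center contains that point. We check the hypotheses of Proposition \ref{descent} for $\rho^*\cE$ and $\cE'$.

Condition (a) holds on all of $T'$ by Theorem \ref{VMHS} and Lemma \ref{eigen}(1).

For (b), let $u$ be a section of $\cE'(K_{T'/T})$ over the inverse image of an open set $V\subset T_0$. By (\ref{criterion}), $\mu_w(u)>0$ for all vertical $w$ centered over $V$. The same holds for the Galois conjugates of $u$, hence for $\Tr u$. Lemma \ref{eigen}(2) gives (b).

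We claim that (c) holds on an open set $U'$ with $y\in\rho\pi(U')$. This is clear if $y$ is the generic point. Otherwise let $x$ be the product of a regular system of parameters at $y$, which is also one at $v$. If $\Omega$ generates $\omega_T$ at $v$, then $\lambda_{\ord_v}(\Omega/x)=0$. Thus, for every $w$ with center $\Gamma$ on $T'$,
$$w(K_{T'/T})=w(x)-w(\Gamma)<w(x).$$
By (\ref{lower}), every local section $u$ of $\cE$ at $y$ satisfies (\ref{criterion}) for these $w$. So $\pi^*\rho^*\cE\subset\cE'$ near the generic point of $\Gamma$, which proves the claim.

Let $H$ be given by Proposition \ref{descent}, and write $\cO(H)|_{T_0}=\cO(a_1)\otimes\rho^*\cN$ with $a_1\geq0$. Put $j=\lceil cp\rceil+a_1$. Then $\rho^*(F^*\cE_s\otimes\cN)\otimes\cO(j)$ is generated at the points of $\pi(U'_s)$ by its sections over $T_{0,s}$. For large $p$ we have $j<p$, so
$$\rho_*\cO(j)=\Sym^j(\cE_s^*)\cong(\Sym^j\cE_s)^*.$$
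These sections are therefore homomorphisms $\Sym^j\cE_s\to F^*\cE_s\otimes\cN$. The value of a section at a line is, up to a scalar, the image of the $j$-th power of a generator. Hence the homomorphisms are jointly surjective on $\rho\pi(U'_s)$. We may replace $\cN$ by $\cO_Y(a)$ whenever $\cN^{-1}(a)$ is globally generated.

The sets $\rho\pi(U')$ are constructible and contain all scheme-theoretic points of $U$. Finitely many of them therefore cover $U$, and their reductions cover $U_s$ for almost all $s$. Take $a$ large enough for this finite collection.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1}. Statement (1) holds if $f$ is equidimensional and satisfies (\ref{standing}).

In this case $\cE$ is reflexive, and $Y\setminus Y_0$ has codimension at least two. Apply Proposition \ref{symmetric}, and then Lemma \ref{bootstrap} with $k=\lfloor cp+a\rfloor$. As $p\to\infty$ we have $k/(p-k)\to m-1$, so $l$ can be taken constant. Hence a constant twist of $F^*\cE_s$ is generated on $U_s$ by sections over $Y_{0,s}$. These extend to $Y_s$, because $F^*\cE_s$ is reflexive for almost all $s$.

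\smallskip
\textbf{Step 2}. Statement (1) holds if $i=0$ and $L=0$.

We use flattening, as in \cite[Lemma 7.3]{Vie}. By \cite{RG} and resolution of singularities, there is a birational morphism $\pi:Y'\to Y$ of smooth projective varieties, isomorphic over $U$, such that the closure of $f^{-1}(U)$ in $X\times_YY'$ is flat over $Y'$. Let $X'$ be the normalization of this closure in $f^{-1}(U)$. Then $X'$ is demi-normal, it is normal at its codimension one points outside $f^{-1}(U)$, and $f':X'\to Y'$ is equidimensional. By local stability over $U$, all components of its double locus dominate $Y'$.

Write $P=m(K_X-f^*K_Y+\Delta)+\frac1N\dv\varphi$, with $\varphi$ a unit at the nodes. Define $K_{X'}$ and $K_{Y'}$ by the same rational forms as $K_X$ and $K_Y$. Let $\Delta_1$ be the closure of $\Delta|_{f^{-1}(U)}$ in $X'$, and put
$$P'=\Big\lceil m(K_{X'}-f'^*K_{Y'}+\Delta_1)+\tfrac1N\dv\varphi\Big\rceil.$$
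Then $P'\sim_\QQ m(K_{X'/Y'}+\Delta')$ for some $\Delta'\geq\Delta_1$, and nothing has changed over $U$. By Step 1 and Lemma \ref{free}, $\cE'=f'_*\cO(P')$ is weakly $F^1GG$-semipositive and locally free on $U$.

Consider a prime divisor of the normalization of $X$ lying over $Y\setminus U$. Since $m\geq1$ and $\Delta\geq0$, the coefficient of $P'+f'^*K_{Y'/Y}$ along its strict transform is at most that of $P$. It is strictly smaller if the divisor lies over the double locus, because $K_{X'}$ has coefficient $-1$ there. Hence $\pi_*(\cE'(K_{Y'/Y}))\subset\cE$. Apply Proposition \ref{descent} with $D=0$ and $U'=\pi^{-1}U$.

\smallskip
\textbf{Step 3}. Statement (1) holds if $i=0$.

Since $U$ is quasi-compact, it suffices to treat a neighborhood of each closed point $y\in U$. Take a general $B\in|kL|$, with $k$ sufficiently divisible. By Bertini's theorem on the fiber over $y$, the pair $(X,\Delta+\frac1{km}B)$ is locally stable over a neighborhood of $y$. Apply Step 2 to this pair.

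\smallskip
\textbf{Step 4}. Statement (1) holds if $m=1$.

We use induction on $i$, and again fix a closed point $y\in U$. Let $i>0$. If $d=0$, then $\cE|_U=0$. Otherwise let $B$ be a general member of a sufficiently ample linear system on $X$. Then $R^if_*\cO_X(P+B)=0$, so the map
$$R^{i-1}f_*\cO_B((P+B)|_B)\to R^if_*\cO_X(P)$$
is surjective. By Bertini's theorem, $B$ is demi-normal, its components dominate $Y$, and $(B,\Delta|_B)$ is locally stable over a neighborhood of $y$. As $(P+B)|_B\sim_\QQ K_{B/Y}+\Delta|_B+L|_B$, induction applies to the source. The conclusion passes to quotients.

\smallskip
\textbf{Step 5}. We prove (2).

Let $H\in|\cO_Y(1)|$, and choose $k$ with $L-\frac1kf^*H$ ample. By \cite[Theorem 4.1.10]{Laz}, there is a finite surjection $\tau:Y'\to Y$ with $Y'$ smooth and $\tau^*\cO_Y(1)\cong\cN^k$. Apply (1) to the pulled back family. By flat base change, $\tau^*\cE\otimes\cN^{-1}$ is $F^1GG$-semipositive.

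Since $\cN$ is ample, for each integer $b$ the sheaf $\tau^*((F^*\cE_s)(b))$ is globally generated for almost all $s$. Pushing forward and taking the trace, we find that $(F^*\cE_s)(b)$ is a quotient of a sum of copies of $\tau_*\cO_{Y'_s}$. The latter is globally generated after a constant twist independent of $b$. This proves (2).

\smallskip
\textbf{Step 6}. We prove (3).

Since $U=Y$, the pairs of Step 3 satisfy (\ref{standing}). Thus $\cE$ is locally free by Lemma \ref{free}, and the conclusion of Proposition \ref{symmetric} holds with $Y_0=U=Y$. Suppose that $\cE$ is ample, and fix $b$. Ampleness spreads out, so there is a constant $j_0$ such that $(\Sym^j\cE_s)(b-a)$ is globally generated for all $j\geq j_0$ and almost all $s$. As $c>0$, we may assume $cp\geq j_0$. Then $(F^*\cE_s)(b)$ is globally generated. The converse holds for every vector bundle \cite[Section 2]{Sun}.
\end{proof}

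Corollary \ref{main-cor} is the case where $X$ is smooth and $\Delta=0$.

\section{Two counterexamples}\label{S5}

This section proves Theorem \ref{sharp}.

\subsection{Higher Frobenius pullbacks}
We use the behavior of bidisk quotients at inert primes. The resulting failure of nefness modulo $p$ goes back to Ekedahl, Shepherd-Barron and Taylor; see \cite{La3} and \cite[Section 4]{CKT}. We need to keep track of its size.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Take a totally indefinite quaternion division algebra over a real quadratic field $E$. Let $Y$ be a connected component of an associated Shimura surface of sufficiently high level. It is a compact quotient of the bidisk, and it carries a universal polarized abelian fourfold $f:X\to Y$. We have
$$\cE:=R^3f_*\omega_{X/Y}\cong(R^1f_*\cO_X)^*\cong f_*\Omega^1_{X/Y}=\cO(L_1)^{\oplus2}\oplus\cO(L_2)^{\oplus2},$$
where $\cO_E$ acts on the two summands through its two embeddings. The classes $2L_1,2L_2$ are those of the two summands of $\Omega^1_Y$. So $L_1^2=L_2^2=0$ and $L_1L_2>0$, and $\det\cE$ is ample.

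Verschiebung induces an $\cO_E$-linear map $\cE_s\to F^*\cE_s$. It is nonzero. Otherwise the Hodge and conjugate filtrations on the first de Rham cohomology would coincide, giving $\cE_s\cong F^*\cE_s^*$, against the ampleness of $\det\cE_s$.

Let $p$ be inert in $E$; such $s$ occur over every dense open set. Frobenius then interchanges the two embeddings. After possibly exchanging the indices, $pL_1-L_2$ is therefore linearly equivalent to an effective divisor on $Y_s$. For a fixed divisor $H$ and $t\geq2$,
$$(p^tL_1+H)\cdot(pL_1-L_2)=-p^tL_1L_2+O(p)<0$$
when $p$ is large. Hence $(F^{t*}\cE_s)(H)$ is not globally generated.
\end{proof}

\begin{remark}
For $U=Y$, Theorem \ref{main} gives a constant $a$ with the following property for almost all $s$. If $\gamma:C\to Y_s$ is a morphism from a smooth projective curve, then every quotient line bundle of $\gamma^*\cE_s$ has degree at least $-\frac ap\deg\gamma^*\cO_Y(1)$. The components of $pL_1-L_2$ show that the order $1/p$ is optimal.
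\end{remark}

\subsection{Nakano positive bundles}
We begin with a ball quotient that has a small ample divisor. Let $Q$ be the del Pezzo surface of degree five. Let $\phi:S\to Q$ be the $(\mathbb Z/5)^5$-cover extending the maximal abelian cover of exponent five of the complement of the ten lines. Hirzebruch \cite{Hir} showed that $S$ is a smooth ball quotient. The ten lines have sum $-2K_Q$, so $K_S\equiv-\frac35\phi^*K_Q$.

Each of the five conic bundles $Q\to\mathbb P^1$ has three singular fibers, all made of lines. Hence each composite $S\to\mathbb P^1$ factors through the Fermat quintic, which has degree $25$ over $\mathbb P^1$. Let $M$ be the sum of one fiber of each of these five maps to the quintic. The five conic classes also have sum $-2K_Q$. Therefore
$$M\equiv-\tfrac2{25}\phi^*K_Q\equiv\tfrac2{15}K_S.$$

Normalize the Bergman form $\omega$ so that $K_S$ has curvature $3\omega$. The Nakano form of $\Omega^1_S$ at $u\in T_S\otimes\Omega^1_S$ is then $|u|^2+|\operatorname{tr}u|^2$. As $\cO(M)$ has a metric of curvature $\frac25\omega$, the bundle $\Omega^1_S(-M)$ is Nakano positive. Riemann--Roch and $K_S^2=3c_2(S)$ give
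$$\chi(\Omega^1_S(-M))=\chi(\Omega^1_S)+M^2=\big(-\tfrac19+\tfrac4{225}\big)K_S^2<0.$$
Choose a nonzero class $e\in H^1(S,\Omega^1_S(-M))$, and let
$$0\to\Omega^1_S(-M)\to\cG\to\cO_S\to0$$
be the corresponding extension. Fix a very ample divisor $H=hM$.

\begin{claim}\label{nosections}
There is a constant $\varepsilon>0$ such that, for almost all $s$ and all integers $0\leq j\leq\varepsilon p$, the image $I_j$ of
$$H^0(S_s,(F^*\cG_s)(jH))\to H^0(S_s,\cO(jH))$$
is zero.
\end{claim}

\begin{proof}
The Deligne--Illusie decomposition \cite{DI} gives morphisms
$$\Omega^1_{S_s}[-1]\to F_*\Omega^\bullet_{S_s}\to F_*\cO_{S_s}$$
in the derived category, the first of which is split injective. Twist them by $-M$. By Serre vanishing and duality, $H^1(\Omega^1(-pM))$ and $H^0(\Omega^2(-pM))$ vanish for almost all $s$. So the second morphism is also injective on $\mathbb H^2$. Thus $e_s$ has a nonzero image $\zeta\in H^2(\cO(-pM))$.

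By adjunction, $\zeta$ is the image of $F^*e_s$ under an $\cO$-linear morphism $F^*(\Omega^1(-M))\to\cO(-pM)[1]$. Elements of $I_k$ annihilate $F^*e_s$. Hence they annihilate $\zeta$, for every $k$.

As in Step 3 of Proposition \ref{descent}, there is a constant $b\geq1$ such that, for every $k$, the sheaf of operators $\cO(kH)\to\cO((k+b)H)$ of order at most one is globally generated. Its sections also act on the twists of $F^*\cG_s$, so they send $I_k$ into $I_{k+b}$. Put
$$\varepsilon=\frac1{6h(1+bH^2)}.$$
Suppose that $j\leq\varepsilon p$ and that $I_j$ has a nonzero element. Its multiplicity at any point is at most $jH^2<p$. A positive multiplicity less than $p$ drops by one under a suitable derivative. Therefore $I_k$ is base point free for $k=j(1+bH^2)$. Choose $g_0,g_1,g_2\in I_k$ with no common zero.

Since $3hk\leq p/2$, the groups $H^1(\cO(2kH-pM))$ and $H^0(\cO(3kH-pM))$ vanish for almost all $s$. The Koszul complex of $g_0,g_1,g_2$ then shows that
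$$(g_0,g_1,g_2):H^2(\cO(-pM))\to H^2(\cO(kH-pM))^{\oplus3}$$
is injective. But this map kills $\zeta\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Choose an integer $k>1/\varepsilon$ and a finite surjection $\tau:Y\to S$, with $Y$ smooth and $\tau^*\cO(H)\cong\cN^k$. Put $\cF=\tau^*\cG\otimes\cN$. It is an extension of the Nakano positive bundles $\cN$ and $\tau^*(\Omega^1_S(-M))\otimes\cN$. Scaling the extension class does not change the bundle. As the scale tends to zero, the curvature of the direct sum metric tends to that of the split extension. Hence $\cF$ is Nakano positive.

Suppose that $\cF$ is weakly $F^tGG$-semipositive. If $t\geq2$, apply Lemma \ref{trace} to $F^*\cF_s$ with $e=t-1$ and $l=1$. This reduces us to $t=1$. Then $\tau^*((F^*\cG_s)(jH))$ is generically globally generated for some $j=p/k+O(1)$. Pushing forward and taking the trace, as in Step 5 of the proof of Theorem \ref{main}, we find that $(F^*\cG_s)(j'H)$ is generically globally generated for some $j'=p/k+O(1)$. For large $p$ this contradicts Claim \ref{nosections}.
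\end{proof}

\end{document}
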